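\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\begin{document}

\title{Total renormalizations of close to identity maps and mapping tori of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A total renormalization of a diffeomorphism $g$ of a manifold $V$ is its first-return map to a domain that meets every orbit, rescaled so as to become a diffeomorphism of $V$ again. Berger, Gourmelon and Helfter asked on which manifolds every diffeomorphism isotopic to identity is a total renormalization of a $C^r$-close to identity map. They showed that products with a circle have this property. We answer the question, for all $1\leq r\leq\infty$, for closed manifolds of dimension $2$ or $3$, for those of dimension at least $6$ with trivial Whitehead group, and for all closed manifolds that fibre over the circle. In each case the property holds if and only if $V$ is the mapping torus of a diffeomorphism which has finite order up to pseudo-isotopy. This condition is sufficient for every closed $V$, and we give a necessary homotopy condition which is also valid for every closed $V$. In particular, the property fails on all spheres, although the odd-dimensional ones carry free circle actions, and it holds on certain manifolds with no circle action at all.
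\end{abstract}

\section{The global Ruelle-Takens problem}\label{intro}

The question of how much dynamics is contained in a small neighborhood of the identity map goes back to the work of Ruelle and Takens on turbulence \cite{RT}. Their construction imposed a restriction on the smoothness of the perturbation, which was removed in \cite{NRT} at the price of an extra dimension. In \cite{T}, Turaev introduced the method of perturbing a short-time map of a flow in such a way that a long passage along the flow performs a prescribed transformation. He obtained in this way a generic diffeomorphism of a ball as a rescaled iteration of a $C^r$-close to identity map of the same dimension. Berger, Gourmelon and Helfter \cite{BGH} obtained every orientation-preserving diffeomorphism of a ball.

These results are local: the prescribed dynamics may occupy a very small part of the phase space. The global version of the problem was posed in \cite{BGH}, and we recall the definition from there. Throughout the paper $V$ is a closed connected smooth manifold of dimension $n\geq2$, not necessarily orientable. We write $\T=\R/\Z$, and $\Diff^r_0(V)$ denotes the component of the identity in $\Diff^r(V)$, $1\leq r\leq\infty$.

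Let $g\in\Diff^r(V)$. Let $\Delta\subsetneq V$ be an $n$-dimensional submanifold with corners, which need not be closed or connected. Let $H:\Delta\to V$ be a bijective local $C^r$-diffeomorphism; thus, near each point of $\Delta$, the map $H$ is the restriction of a diffeomorphism between open subsets of $V$. Assume that $\bigcup_{k\geq0}g^k(\Delta)=V$, that the time $\tau$ of the first return to $\Delta$ is bounded, and that
\begin{equation}\label{ren}
G=H\circ g^{\tau}\circ H^{-1}
\end{equation}
is a $C^r$-diffeomorphism of $V$. Then $G$ is called a {\em total renormalization} of $g$. We say that $V$ has {\em property} $(R_r)$ if, for every $G\in\Diff^r_0(V)$, every neighborhood of the identity in $\Diff^r(V)$ contains a map of which $G$ is a total renormalization.

The question raised in \cite{BGH} is which manifolds have this property. It is proved there that the products $M\times\T$ with $\dim M\geq1$ have it, and that the circle does not have it for $r\geq2$. It is also suggested there that the result should extend to manifolds with a fixed point free action of the circle. To our knowledge, no other case has been decided.

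We first enlarge the class of examples. The {\em mapping torus} of a $C^\infty$-diffeomorphism $f$ of a closed connected manifold $M$ is the quotient of $M\times\R$ by $(y,s)\mapsto(f(y),s+1)$. We say that $f$ has {\em finite order up to pseudo-isotopy} if, for some $m\geq1$, there is a diffeomorphism of $M\times[0,1]$ which equals the identity on $M\times\{0\}$ and $f^m$ on $M\times\{1\}$. This is the case, for instance, when $f^m$ is isotopic to identity.

\begin{theorem}\label{thm1}
Let $V$ be the mapping torus of a diffeomorphism which has finite order up to pseudo-isotopy. Then $V$ has property $(R_r)$ for every $1\leq r\leq\infty$.
\end{theorem}

The proof occupies Sections \ref{iso} and \ref{proof1}. The renormalizations we build are of the simplest kind: $\Delta$ is a strip diffeomorphic to $M\times[0,1)$, and $H$ extends smoothly to its closure.

The idea is as follows. We lift $G$ to $M\times\R$ and compose the lift with a high power of the deck transformation, so that all orbits drift upwards. The space of orbits of such a map is a closed manifold, on which the deck transformation acts. This exchange of roles of two commuting maps is the one used in the renormalization of circle maps \cite{Y}. The hypothesis on $f$ allows us to show that the orbit space is $M\times\T$ and that the deck transformation becomes a map isotopic to $f\times\id$. On the other hand, by transplanting the maps of \cite{BGH} into the mapping torus, we obtain every map of this isotopy class from a close to identity diffeomorphism of $V$. The main theorem of \cite{BGH} is the only analytic input here.

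Now we turn to the obstruction. By an {\em essential loop} on $V$ we mean a continuous family $h_s$, $s\in[0,1]$, of homeomorphisms of $V$ with $h_0=h_1=\id$ and with the following two properties:

(a) outside some finite set the maps $h_s$ are $C^1$-embeddings, which depend continuously on $s$ in the $C^1$-topology on compact sets;

(b) the closed curves $s\mapsto h_s(x)$ represent a non-zero class in $H_1(V;\R)$.

\noindent The class in (b) does not depend on $x$. We call it the class of the loop.

\begin{theorem}\label{thm2}
On every $V$ there exist a map $G\in\Diff^\infty_0(V)$ and a neighborhood $\mathcal N$ of the identity in $\Diff^1(V)$ with the following property. Suppose that $G$ is a total renormalization of some $g\in\mathcal N$. Then, if $n=2$, the surface $V$ is the torus or the Klein bottle, and if $n\geq3$, there is an essential loop on $V$.
\end{theorem}

This theorem is proved in Section \ref{proof2}. The difficulty is that the definition of a total renormalization is very permissive. The map $H^{-1}$ is discontinuous, nothing is assumed about $H$ near the part of the boundary of $\Delta$ that does not belong to $\Delta$, and the sides of $\Delta$ need not be glued by iterations of $g$. So, in general, (\ref{ren}) gives only a bijection between the sets of orbits of $g$ and $G$. We choose $G$ in such a way that each non-fixed orbit approaches a fixed point from a dense set of directions. Such an orbit cannot stay in the discontinuity set of $H^{-1}$, and this forces the bijection to be smooth away from finitely many points. Since our $G$ is the time-one map of a flow, a power $g^a$, $a\geq2$, turns out to be the time-one map of a flow as well. Thus $g^a$ is joined to the identity in two ways, and for $n\geq3$ the two paths form an essential loop.

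\section{Classification of manifolds}\label{class}

The two theorems match each other as soon as one knows that $V$ fibres over the circle, and in most cases the fibration is provided by the essential loop itself.

\begin{theorem}\label{thm3}
Assume that $n\leq3$, or that $n\geq6$ and the Whitehead group $Wh(\pi_1V)$ is trivial, or that $n$ is arbitrary and $V$ fibres smoothly over the circle. Then the following are equivalent:

{\rm(i)} $V$ has property $(R_r)$ for some $1\leq r\leq\infty$;

{\rm(ii)} $V$ has property $(R_r)$ for every $1\leq r\leq\infty$;

{\rm(iii)} $V$ is the mapping torus of a diffeomorphism of finite order up to pseudo-isotopy;

{\rm(iv)} there is an essential loop on $V$.
\end{theorem}

Recall that the Whitehead group is conjectured to vanish for every torsion-free group. This is known, for example, for torsion-free hyperbolic and CAT(0) groups \cite{BL}.

\medskip
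{\em Proof.} Theorem \ref{thm1} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Theorem \ref{thm2} gives (i)$\Rightarrow$(iv), because the standard circle actions on the torus and on the Klein bottle are essential loops. It remains to prove (iv)$\Rightarrow$(iii). Let $h_s$ be an essential loop and let $c$ be its class.

We first show that $V$ fibres over the circle. The curve $s\mapsto h_s(x)$ lies in the centre of $\pi_1(V,x)$ and has infinite order. For $n=2$ this leaves only the torus and the Klein bottle. For $n\geq3$ we use a standard argument (cf.\ \cite{Go}). Take a map $V\to\T$ which is surjective on $\pi_1$ and has degree $m\neq0$ on $c$. Let $p:\tilde V\to\R$ be its lift to the corresponding infinite cyclic cover, and let $T$ be the deck transformation with $p\circ T=p+1$. The loop lifts to a family $\tilde h_s$, $s\in\R$, with $\tilde h_0=\id$ and $\tilde h_{s+1}=T^m\tilde h_s$. By compactness,
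$$|p(\tilde h_s(x))-p(x)-ms|\leq C$$
for all $x$ and $s$. Hence the homotopy $x\mapsto\tilde h_{-sp(x)/m}(x)$, $0\leq s\leq1$, deforms $\tilde V$ into the compact set $\{|p|\leq C\}$. So $\tilde V$ is dominated by a finite complex; in particular, $\pi_1\tilde V$ is finitely generated.

A closed $3$-manifold whose fundamental group maps onto $\Z$ with a finitely generated kernel fibres over the circle. This is the theorem of Stallings \cite{St}, combined with the Poincar\'e conjecture (see also \cite[Ch.~11]{He}). For $n\geq6$, the theorem of Farrell and Siebenmann \cite{Fa,Si} says that a map $V\to\T$ with a connected, finitely dominated infinite cyclic cover is homotopic to a smooth fibration if and only if a certain element of $Wh(\pi_1V)$ vanishes. Thus $V$ fibres in all our cases.

Next, we may choose the fibration so that its degree $m$ on $c$ is not zero. Indeed, let $\alpha_0$ be the non-singular closed $1$-form of some fibration, and let $\alpha$ be a closed form with integer periods and $\alpha(c)\neq0$. For a large integer $k$ the form $k\alpha_0+\alpha$ is non-singular, has integer periods, and does not vanish on $c$. After division by the greatest common divisor of its periods, it defines a fibration with a connected fibre $M$ (cf.\ \cite{Ti}). So we may write
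$$V=(M\times\R)/T,\qquad T(y,s)=(f(y),s+1),$$
and we may assume that the fibre $\{s=0\}$ misses the exceptional finite set of the loop.

Let $\iota(y)=(y,0)$. The maps $\tilde h_s\circ\iota$ form a path of $C^1$-embeddings $M\to M\times\R$ which goes from $\iota$ to $T^m\circ\iota$. We continue this path by translations along $\R$ until it reaches $\iota\circ f^m$, and then approximate it by a smooth path with the same ends. By the isotopy extension theorem, there is a compactly supported diffeomorphism $\Phi$ of $M\times\R$ with $\Phi\circ\iota=\iota\circ f^m$. For large $C$ it preserves $M\times[-C,0]$, and its restriction to this set is a pseudo-isotopy from the identity to $f^m$. If $m<0$, we take its inverse. ~$\Box$

\medskip
For diffeomorphisms of surfaces, pseudo-isotopy implies homotopy, and therefore isotopy. Hence\\
{\em the only closed surfaces with property $(R_r)$ are the torus and the Klein bottle, and the only closed $3$-manifolds with this property are the surface bundles over the circle whose monodromy has finite order in the mapping class group.}

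In every dimension, and with no assumption on the Whitehead group, Theorem \ref{thm2} shows that\\
{\em if $V$ has property $(R_r)$, then the centre of $\pi_1V$ contains an element which is non-zero in $H_1(V;\R)$.}\\
This excludes all manifolds with zero first Betti number, among them spheres, lens spaces and compact semisimple Lie groups. It also excludes the Heisenberg nilmanifolds and the unit tangent bundles of closed orientable hyperbolic surfaces. Many of these manifolds carry free circle actions, so the extension suggested in \cite{BGH} is false in general. It is true when the orbits of the action are non-zero in $H_1(V;\R)$. In that case the action is itself an essential loop, and averaging a closed integral $1$-form with a non-zero period on the orbits gives a fibration, so Theorem \ref{thm3} applies.

Nor is a circle action necessary. Let $\Sigma$ be an exotic sphere of dimension $n\geq7$. The connected sum $\T^n\#\Sigma$ has no non-trivial smooth circle action (see \cite{CWY}). However, it is the mapping torus of a diffeomorphism of $\T^{n-1}$ supported in a ball, and this diffeomorphism has finite order up to pseudo-isotopy because the group of homotopy spheres is finite \cite{KM}. So $\T^n\#\Sigma$ has property $(R_r)$. Moreover, by the Remark at the end of Section \ref{proof1},\\
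{\em the identity map of $\T^n\#\Sigma$ is a $C^\infty$-limit of generators of free actions of non-trivial finite cyclic groups, although this manifold has no smooth circle action.}

Let us say exactly which closed manifolds are left undecided. They are those which carry an essential loop but do not fibre smoothly over the circle. By the proof above, such a manifold has dimension $4$ or $5$, or else has a non-zero Farrell-Siebenmann obstruction. A similar borderline appears in the study of self-covering manifolds \cite{QSW}. We do not consider manifolds with boundary.

The rest of the paper contains the proofs of Theorems \ref{thm1} and \ref{thm2}.

\section{An isotopy lemma}\label{iso}

In this section and the next one, $V$ is the mapping torus of $f:M\to M$. On $\tilde V=M\times\R$ we put
\begin{equation}\label{not}
p(y,s)=s,\quad F(y,s)=(f(y),s),\quad S_t(y,s)=(y,s+t),\quad T=S_1F,
\end{equation}
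so that $V=\tilde V/T$. A map of $\tilde V$ is called {\em equivariant} if it commutes with $T$. The maps $F$ and $S_t$ are equivariant. A diffeomorphism supported in the interior of a strip $M\times[b,b+1]$ extends from this strip to a unique equivariant diffeomorphism, which we call its periodization.

\begin{lemma}\label{lm1}
Let $f^m$ be pseudo-isotopic to identity, and let $q=m^2$. Then $F^q$ is joined to the identity by a path of equivariant $C^\infty$-diffeomorphisms.
\end{lemma}

{\em Proof.} Let $\mathcal C$ be the group of smooth diffeomorphisms $A$ of $\tilde V$ such that, for some $C>0$ and some integer $d(A)$, we have $A=\id$ on $\{p\leq-C\}$ and $A=F^{d(A)}$ on $\{p\geq C\}$. We write $A\simeq B$ if $A$ and $B$ are joined by a path in $\mathcal C$ along which $C$ can be kept constant. This relation is compatible with products and with conjugation by $F$, and $S_tAS_{-t}\simeq A$ for every $t$.

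For any $A,B\in\mathcal C$ we have
\begin{equation}\label{cross}
ABA^{-1}\simeq F^{d(A)}BF^{-d(A)}.
\end{equation}
Indeed, let $B=\id$ on $\{p\leq-C\}$. We may replace $A$ by a translate $S_{-t}AS_t$ which equals $F^{d(A)}$ on $\{p\geq-C\}$. Then both sides of (\ref{cross}) are the identity on $\{p\leq-C\}$, and they coincide on $\{p\geq-C\}$.

The pseudo-isotopy can be made a product near its two ends, so it gives an element $\Phi\in\mathcal C$ with $d(\Phi)=m$. Let $\Phi_i=F^i\Phi F^{-i}$. By (\ref{cross}),
$$\Phi_j\Phi_i\Phi_j^{-1}\simeq\Phi_{i+m}\qquad\mbox{for all }i,j.$$
Taking $j=i$ we get $\Phi_{i+m}\simeq\Phi_i$. It follows that the maps $\Phi_i$ commute with each other up to $\simeq$. Therefore, the product $\Theta=\Phi_0\Phi_1\cdots\Phi_{m-1}$ satisfies
\begin{equation}\label{inv}
F\Theta F^{-1}\simeq\Theta,\qquad d(\Theta)=q.
\end{equation}
After an affine change of the variable $s$, we may assume that $\Theta=\id$ near $\{p\leq0\}$ and $\Theta=F^q$ near $\{p\geq1\}$. Put $\Theta'=F^{-1}S_{-1}\Theta S_1F$. By (\ref{inv}), the map $(\Theta')^{-1}\Theta$ is joined to the identity by an isotopy supported in some strip $\{|p|\leq C\}$, $C\geq1$.

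Take $0<\varepsilon<1/(2C)$. The subscript $\varepsilon$ will denote conjugation by the contraction $(y,s)\mapsto(y,\varepsilon s)$. The maps
$$E_t=\Theta_\varepsilon\circ S_t\Theta_\varepsilon^{-1}S_{-t},\qquad 0\leq t\leq1-\varepsilon,$$
are supported in $M\times(0,1)$, and $E_0=\id$. So the periodization $E$ of $E_{1-\varepsilon}$ is equivariantly isotopic to identity. By construction,
$$E=\begin{cases}
F^q(\Theta'_\varepsilon)^{-1}&\mbox{on }M\times[-\varepsilon,0],\\
\Theta_\varepsilon&\mbox{on }M\times[0,\varepsilon],\\
F^q&\mbox{on }M\times[\varepsilon,1-\varepsilon].
\end{cases}$$
This means that $F^{-q}E$ is the periodization of $(\Theta'_\varepsilon)^{-1}\Theta_\varepsilon$. The latter map is isotopic to identity with support in $\{|p|\leq C\varepsilon\}\subset\{|p|<1/2\}$. Hence $F^{-q}E$ is equivariantly isotopic to identity, and so is $F^q$. ~$\Box$

\medskip
Denote by $\mathcal D$ the space of equivariant $C^r$-diffeomorphisms $\tilde G$ of $\tilde V$ such that $p\circ\tilde G>p$ everywhere. Since $V$ is compact, the difference $p\circ\tilde G-p$ lies between two positive constants.

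\begin{lemma}\label{lm2}
Let $f$ have finite order up to pseudo-isotopy. Then every $G\in\Diff^r_0(V)$ has a lift $\tilde G\in\mathcal D$ which is joined to $S_1$ by a path in $\mathcal D$.
\end{lemma}

{\em Proof.} Let $k_t$ be the path from $\id$ to $F^q$ given by Lemma \ref{lm1}. Let $\tilde G_t$ be the lift, with $\tilde G_0=\id$, of a path from the identity to $G$. There is $C$ such that $|p\circ k_t-p|\leq C$ and $|p\circ\tilde G_t-p|\leq C$ for all $t\in[0,1]$. Take a multiple $K=qJ$ of $q$ with $K>C$.

We go from $S_1$ to $S_K$ through translations. Then we follow the paths
$$S_Kk_tF^{qj},\qquad 0\leq t\leq1,$$
for $j=0,\dots,J-1$ in turn, and arrive at $S_KF^K=T^K$. Finally we follow the path $T^K\tilde G_t$. Since $F$ preserves $p$, every map on the last $J+1$ paths increases $p$ by at least $K-C>0$. So $\tilde G=T^K\tilde G_1$ is the required lift. ~$\Box$

\section{Proof of Theorem 1}\label{proof1}

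Fix $G\in\Diff^r_0(V)$ and its lift $\tilde G$ from Lemma \ref{lm2}. We first bring the commuting pair $(\tilde G,T)$ to a normal form. Then we find a close to identity map with the same normal form, and finally we compute its first-return map.

\subsection{The space of orbits}

\begin{lemma}\label{lm3}
Let $U_t$, $t\in[0,1]$, be a path in $\mathcal D$ with $U_0=S_1$. Then there is a path of $C^r$-diffeomorphisms $\Lambda_t$ of $\tilde V$, continuous in the $C^r$-topology on compact sets, such that $\Lambda_0=\id$ and $U_t\Lambda_t=\Lambda_tS_1$.
\end{lemma}

{\em Proof.} It is enough to show that, for any $U\in\mathcal D$, every $U'\in\mathcal D$ sufficiently close to $U$ is conjugate to $U$ by a diffeomorphism which depends continuously on $U'$. The lemma then follows by dividing $[0,1]$ into short intervals and composing these conjugacies and their inverses.

Fix a $T$-invariant Riemannian metric. Take $\varepsilon>0$ such that $p\circ U>p+3\varepsilon$, and a smooth function $\chi:\R\to[0,1]$ which equals $0$ for $s\leq\varepsilon$ and $1$ for $s\geq2\varepsilon$. For $U'$ close to $U$ the formula
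$$L(x)=\exp_x\left(\chi(p(x))\,\exp_x^{-1}(U'U^{-1}x)\right)$$
defines a $C^r$-diffeomorphism of $\tilde V$. It is the identity on $\{p\leq\varepsilon\}$ and equals $U'U^{-1}$ on $\{p\geq2\varepsilon\}$. Therefore $L$ maps the fundamental domain $D=\{p\geq0\}\setminus U\{p\geq0\}$ of $U$ onto the analogous fundamental domain of $U'$.

Define the conjugacy on $U^j(D)$ as $(U')^jLU^{-j}$, $j\in\Z$. Near the common boundary $U\{p=0\}$ of $D$ and $U(D)$, the formulas for $j=0$ and $j=1$ both give $U'U^{-1}$. Hence the conjugacy is a $C^r$-diffeomorphism. It depends continuously on $U'$, since a compact set meets only finitely many of the domains $U^j(D)$. ~$\Box$

\medskip
Apply this lemma to the path from $S_1$ to $\tilde G$. The maps $\Lambda_t^{-1}T\Lambda_t$ commute with $S_1$, so they descend to $\tilde V/S_1=M\times\T$. At $t=0$ we get the map $\bar F=f\times\id$. Thus, with $\Lambda=\Lambda_1$,
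\begin{equation}\label{nf}
\Lambda^{-1}\tilde G\Lambda=S_1,\qquad\Lambda^{-1}T\Lambda=B,
\end{equation}
where $B$ is a lift of a diffeomorphism $\bar B$ of $M\times\T$ isotopic to $\bar F$. In particular,
\begin{equation}\label{defA}
A:=\bar F\bar B^{-1}\in\Diff^r_0(M\times\T).
\end{equation}

\subsection{The close to identity map}

We use the following result, which is the main theorem of \cite[Section 1.1]{BGH}.

\medskip\noindent
{\em Let $M$ be a closed connected manifold, $\dim M\geq1$, and let $1\leq r\leq\infty$. For every $A\in\Diff^r_0(M\times\T)$, every neighborhood of the identity in $\Diff^r(M\times\T)$ contains a map $g_0$ such that, for some $\sigma\in(0,1/2]$:

{\rm(1)} $g_0(y,s)=(y,s+\sigma)$ on the strip $\Delta_\sigma=M\times[0,\sigma)$;

{\rm(2)} the time of the first return to $\Delta_\sigma$ is bounded, and the forward images of $\Delta_\sigma$ cover $M\times\T$;

{\rm(3)} the first-return map to $\Delta_\sigma$, written in the coordinates $(y,s/\sigma)$, equals $A$.}

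\medskip
Take such $g_0$ for the map (\ref{defA}). Let $\tilde g_0$ be its lift to $M\times\R$ which equals $S_\sigma$ on $M\times[0,\sigma]$. It maps $M\times[0,1)$ onto $M\times[\sigma,1+\sigma)$. Define
$$\tilde g=T^j\tilde g_0T^{-j}\quad\mbox{on }M\times[j,j+1),\qquad j\in\Z.$$
Along each hypersurface $M\times\{j\}$ the two adjacent formulas have the same derivatives up to the order $r$, namely those of $S_\sigma$. So $\tilde g$ is an equivariant $C^r$-diffeomorphism. It descends to a diffeomorphism $g$ of $V$, and $g$ tends to the identity in $\Diff^r(V)$ as $g_0$ does.

By (2), every point of $M\times[0,1)$ lies on an orbit segment of $\tilde g_0$ which starts in $M\times[0,\sigma)$ and remains in $M\times[0,1)$ until it lands in $M\times[1,1+\sigma)$. This is also an orbit segment of $\tilde g$. Moreover, the $\tilde g$-preimage of $M\times[0,\sigma)$ lies in $M\times[-1,0)$. By equivariance, every orbit of $\tilde g$ runs from $p=-\infty$ to $p=+\infty$ and meets $M\times[0,\sigma)$ exactly once. Hence the formula
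$$\Lambda'(y,s)=\tilde g^{\,j}(y,\sigma(s-j)),\qquad j\leq s<j+1,$$
defines a bijection of $\tilde V$ with $\tilde g\Lambda'=\Lambda'S_1$. By (1), $\Lambda'(y,s)=(y,\sigma s)$ for $0\leq s<2$. So $\Lambda'$ is a $C^r$-diffeomorphism.

The map $B'=(\Lambda')^{-1}T\Lambda'$ commutes with $S_1$; let us compute it. Identify $M\times\T$ with $M\times[0,1)$. Take a point $x$ of this strip, and let $\tau_0$ be the return time of $\Lambda'x\in\Delta_\sigma$ for $g_0$. By (3),
$$\Lambda'S_{\tau_0}x=\tilde g^{\,\tau_0}\Lambda'x=S_1\Lambda'(Ax)=T\Lambda'(F^{-1}Ax),$$
that is,
\begin{equation}\label{ret}
(B')^{-1}S_{\tau_0}x=F^{-1}Ax\in M\times[0,1).
\end{equation}
By (\ref{defA}), it follows that $B'$ is a lift of $\bar B$. Thus
\begin{equation}\label{BN}
B'=S_NB
\end{equation}
for some integer $N$. From (\ref{ret}) we get $N>\tau_0-1+p(B^{-1}x)$. Here $B$ does not depend on $g_0$, while $\tau_0\to+\infty$ as $g_0\to\id$. So we may assume $N\geq1$.

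\subsection{The first-return map}

Put $\Psi=\Lambda'\Lambda^{-1}$ and $T'=\tilde G^NT$. By (\ref{nf}) and (\ref{BN}),
\begin{equation}\label{conj}
\Psi\tilde G=\tilde g\Psi,\qquad\Psi T'=T\Psi.
\end{equation}
So $\Psi$ induces a $C^r$-diffeomorphism $\tilde V/T'\to V$, and under this identification $g$ is the map induced by $\tilde G$ on $\tilde V/T'$.

Since $p\circ T'>p+1$, the closed strip $M\times[0,1]$ is embedded in $\tilde V/T'$. Let $\Delta$ be the image of $M\times[0,1)$. It is a submanifold with boundary, different from the whole manifold. Let $H:\Delta\to V$ be given by the projection $M\times[0,1)\to\tilde V/T$. This is a bijective local $C^r$-diffeomorphism.

The orbits of $g$ correspond to the orbits of the group generated by $\tilde G$ and $T'$, which is also the group generated by $\tilde G$ and $T$. Each of them meets the strip $M\times[0,1)$. For a point $x$ of the strip, its orbit meets the strip exactly at the points
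$$x_j=T^{-k(j)}\tilde G^jx,\qquad k(j)=\lfloor p(\tilde G^jx)\rfloor,\qquad j\in\Z.$$
In $\tilde V/T'$ the map $T^{-1}$ acts as $\tilde G^N$, so $x_j=g^{\,j+Nk(j)}x$. Conversely, if $(T')^{-k}\tilde G^ix$ lies in the strip, then $k=k(j)$ for $j=i-Nk$. Hence the numbers $j+Nk(j)$ are all the times at which the orbit of $x$ visits $\Delta$.

As $\tilde G\in\mathcal D$, the sequence $k(j)$ is non-decreasing and has bounded increments. So the times of the visits increase strictly with $j$, with bounded gaps. It follows that the forward images of $\Delta$ cover the manifold, that the first return time
$$\tau(x)=1+N\lfloor p(\tilde Gx)\rfloor$$
is bounded, and that $g^{\tau(x)}x=x_1$. Since $H(x_1)=G(H(x))$, we have (\ref{ren}). This completes the proof of Theorem \ref{thm1}. ~$\Box$

\medskip\noindent
Remark. For $G=\id$ we may take $\tilde G=T^K$. Then, by (\ref{conj}), the map $g$ is conjugate to the map induced by $T^K$ on $\tilde V/T^{KN+1}$. So $g$ generates a free action of a cyclic group of order $KN+1$.

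\section{Essential loops from total renormalizations}\label{proof2}

In this section we prove Theorem \ref{thm2}. Fix a Riemannian metric on $V$ and put
\begin{equation}\label{nbhd}
\mathcal N=\{g\in\Diff^1_0(V):\ \|Dg^{-1}\|<e\ \mbox{ everywhere}\}.
\end{equation}

We start with three observations on an arbitrary total renormalization (\ref{ren}).

First, the return map $g^\tau$ is a bijection of $\Delta$, because $G$ is a bijection. Hence every orbit of $g$ meets $\Delta$ along exactly one orbit of $g^\tau$. So $H$ induces a bijection between the orbits of $g$ and those of $G$, and periodic orbits correspond to periodic ones.

Second, the set $O=H(\mathrm{int}\,\Delta)$ is open and $H^{-1}$ is a $C^1$-embedding on it. Every point $x\in\Delta$ is the vertex of a curvilinear open orthant contained in $\mathrm{int}\,\Delta$, and $H$ is the restriction of a diffeomorphism near $x$. Therefore:

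$(*)$ {\em every point $y\in V$ is the vertex of a non-empty truncated open cone (in any given chart) which is contained in $O$, and on which $H^{-1}$ coincides with a $C^1$-diffeomorphism defined in a full neighborhood of $y$ and taking $y$ to $H^{-1}y$.}

Third, for any integer $j$ and any non-periodic point $y$ of $G$, there is a unique integer $k$ such that
\begin{equation}\label{coc}
H^{-1}G^jy=g^kH^{-1}y,
\end{equation}
and $|k|\leq|j|\max\tau$. The finitely many points $g^kH^{-1}y$ with $k$ in this range are distinct. So, by continuity:

$(**)$ {\em if $y$ is not periodic and both $y$ and $G^jy$ lie in $O$, then (\ref{coc}) holds with the same $k$ for all points close to $y$.}

\subsection{The test map and the induced flow}

The following map is used for all manifolds except the two-dimensional sphere and the projective plane.

\begin{lemma}\label{lm4}
There is a $C^\infty$ flow $\varphi^t$ on $V$ with a finite set $Z$ of equilibria such that, for $G=\varphi^1$:

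{\rm(1)} $G$ has no periodic points outside $Z$;

{\rm(2)} near one of the equilibria the flow has the form $z\mapsto e^{-t}z$;

{\rm(3)} for every $y\notin Z$ there is a point of $Z$ such that the $G$-orbit of $y$ meets every non-empty truncated open cone with the vertex at this point.
\end{lemma}

{\em Proof.} Take a gradient-like vector field $X_0$ of a Morse function which, in disjoint charts $\{|z|<2\}$ around the critical points, has the form $\dot z_+=z_+$, $\dot z_-=-z_-$. At least one of the critical points is a sink. Let $Z_1$ be the set of critical points which are not sinks. Every non-constant orbit tends, in backward time, to a point of $Z_1$, and it does so along a ray $\{ru:r>0\}$, $|u|=1$.

Choose a smooth curve $\rho:(0,2)\to SO(n)$ such that $\rho(r)=I$ for $r\geq1$ and every element of $SO(n)$ is a limit point of $\rho(r)$ as $r\to0$. Let $Q$ be the homeomorphism of $V$ which equals $z\mapsto\rho(|z|)z$ in the charts around the points of $Z_1$ and is the identity elsewhere. It is a diffeomorphism of $V\setminus Z_1$. Put $X=\kappa\,Q_*X_0$. Here the smooth function $\kappa$ is positive outside $Z_1$, equals $1$ near the sinks, and decays at $Z_1$ so fast that $X$ extends to a $C^\infty$ vector field, flat at $Z_1$. Let $\varphi^t$ be the flow of $X$. Its orbits are the $Q$-images of the orbits of $X_0$, so (1) and (2) hold.

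A non-constant orbit tends to a point of $Z_1$ along a curve $r\mapsto r\rho(r)u$. As $n\geq2$, the group $SO(n)$ is transitive on the unit sphere, so the direction $\rho(r)u$ accumulates at every unit vector as $r\to0$. Since $X$ is flat, $|\varphi^t(z)-z|=o(|z|)$ uniformly in $|t|\leq1$. Hence the directions of the points of any $G$-orbit on this curve also accumulate at every unit vector. This gives (3). ~$\Box$

\medskip
Suppose that this map $G$ is a total renormalization of $g\in\mathcal N$. Let $Y$ be the set of periodic points of $g$. It is the union of the $g$-orbits of the points of $H^{-1}(Z)$, so it is finite. Consider the set
$$P=\{(x,y)\in(V\setminus Y)\times(V\setminus Z):\ x\mbox{ and }H^{-1}y\mbox{ lie on one orbit of }g\}.$$
Let $\pi'(x,y)=x$ and $\pi(x,y)=y$ be the two projections, and let
$$\hat g(x,y)=(gx,y),\qquad\hat G(x,y)=(x,Gy).$$
The maps $\hat g$ and $\hat G$ commute.

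\begin{lemma}\label{lm5}
The set $P$ has the structure of a $C^1$-manifold, possibly disconnected, for which $\pi:P\to V\setminus Z$ and $\pi':P\to V\setminus Y$ are principal $\Z$-bundles, with the actions generated by $\hat g$ and $\hat G$ respectively. The flow $\varphi^t$ lifts by $\pi$ to a flow $\hat\varphi^t$ which commutes with $\hat g$ and $\hat G$, and
\begin{equation}\label{main}
\hat\varphi^1=\hat g^{\,a}\hat G\qquad\mbox{for some integer }a\geq2.
\end{equation}
\end{lemma}

{\em Proof.} By $(*)$ and Lemma \ref{lm4}(3), every $G$-orbit in $V\setminus Z$ meets $O$. Therefore $P$ is covered by the graphs $\{(\ell_{jk}(y),y)\}$ of the open $C^1$-embeddings
$$\ell_{jk}=g^kH^{-1}G^j:\ G^{-j}(O)\setminus Z\ \to\ V\setminus Y,\qquad j,k\in\Z.$$
By $(**)$, if two of these maps agree at a point, then they agree near it. We take the graphs as charts on $P$. Then both projections are local diffeomorphisms, and $\hat g$ and $\hat G$ permute the charts. The powers of $\hat g$ act freely and transitively on each fibre of $\pi$, and the powers of $\hat G$ do the same on each fibre of $\pi'$. This proves the first statement.

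The lifted flow commutes with $\hat g$ and $\hat G$ by the uniqueness of lifts. The map $\hat\varphi^1\hat G^{-1}$ covers the identity of the connected manifold $V\setminus Z$ and commutes with $\hat g$. So it equals $\hat g^{\,a}$ for some $a\in\Z$.

To estimate $a$, take the cone given by $(*)$ at the sink $y_0$ from Lemma \ref{lm4}(2). It is forward invariant under the flow. Over this cone the map $z\mapsto(H^{-1}z,z)$ is a continuous section of $\pi$, so its image is forward invariant under $\hat\varphi^t$. Hence
\begin{equation}\label{cone}
H^{-1}Gz=g^aH^{-1}z
\end{equation}
for all $z$ in the cone. In particular, $a$ is the return time of the non-periodic point $H^{-1}z$, so $a\geq1$. Differentiate (\ref{cone}) and let $z\to y_0$. We find that $x_0=H^{-1}y_0$ is a fixed point of $g^a$ and $Dg^a(x_0)=e^{-1}I$. By (\ref{nbhd}), this is impossible for $a=1$. ~$\Box$

\medskip
Since $\hat\varphi^t$ commutes with $\hat G$, it descends by $\pi'$ to a $C^1$ flow $\psi^t$ on $V\setminus Y$. This flow commutes with $g$, and by (\ref{main})
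\begin{equation}\label{root}
\psi^1=g^a.
\end{equation}
We extend $\psi^t$ to $V$ by declaring the points of $Y$ fixed. The extension is continuous. Indeed, a compact subset of $V\setminus Y$ sweeps out a compact subset of $V\setminus Y$ in bounded time. So an orbit which starts close to a point of $Y$ remains close to $Y$ for a bounded time, and, being connected, it remains close to the same point. By continuity, $\psi^t$ commutes with $g$ and (\ref{root}) holds on the whole of $V$.

\subsection{Higher-dimensional case}

Let $n\geq3$. Take a path $g_s$ in $\Diff^1(V)$ from the identity to $g$. Consider the loop which first follows $(g_s)^a$ from the identity to $g^a$, and then follows $\psi^{1-s}$ back to the identity. It satisfies condition (a) of Section \ref{intro}, with the exceptional set $Y$. Let us verify (b).

A punctured $n$-ball is simply connected, so the bundle $\pi'$ extends to a principal $\Z$-bundle over $V$. The map $\hat g$ extends to an automorphism of this bundle which covers $g$. The lift of the path $g_s$ which starts at the identity ends at another automorphism covering $g$, hence at $\hat g\hat G^b$ for some integer $b$. By (\ref{main}), the lift of the first half of our loop ends at
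$$\hat g^{\,a}\hat G^{ab}=\hat\varphi^1\hat G^{ab-1}$$
(over $V\setminus Y$). The lift of the second half is then $\hat\varphi^{1-s}\hat G^{ab-1}$, and it ends at $\hat G^{ab-1}$.

Thus the monodromy homomorphism $\pi_1V\to\Z$ of the bundle takes the value $ab-1$ on the curves traced by the loop. As $a\geq2$, this value is not zero. So the class of the loop in $H_1(V;\R)$ is not zero, and the loop is essential.

\subsection{Two-dimensional case}

We have to exclude the surfaces with $\chi(V)\neq0$.

Let $\chi(V)<0$. By (\ref{root}), the homeomorphism $u=g\circ\psi^{-1/a}$ satisfies $u^a=\id$, and it is homotopic to identity. A periodic homeomorphism of a closed aspherical manifold with centreless fundamental group is trivial if it is homotopic to identity (Borel's theorem, see \cite{CR}). So $u=\id$. Its lift $\hat g\hat\varphi^{-1/a}$ commutes with $\hat G$, hence it equals $\hat G^b$ for some integer $b$. Raising this to the power $a$ and using (\ref{main}), we get $ab=-1$. This contradicts $a\geq2$.

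It remains to consider the sphere and the projective plane, and here we use a different map $G$. Let $\lambda=e^{-1+i\omega}$ with $\omega/\pi$ irrational. Let $G$ be the extension of the linear map $z\mapsto\lambda z$ of the plane to the Riemann sphere or to the real projective plane. It is isotopic to identity. Its fixed points are $0$ and $\infty$ on the sphere, and only $0$ on the projective plane.

Suppose that $G$ is a total renormalization of $g\in\mathcal N$. By the Lefschetz theorem, $g$ has a fixed point $x_0$. It lies in $\Delta$, and $H(x_0)$ is fixed by $G$. Assume first that $H(x_0)=0$. Use a local extension of $H$ as a chart near $x_0$. In this chart $H$ is the identity, and $\Delta$ is, near $0$, a curvilinear sector $W$ with an angle $\theta\in(0,2\pi]$ at the vertex.

Take $j>0$ such that $j\omega$ is close to a multiple of $2\pi$. Then there is a thin truncated open cone which lies, together with its $G^j$-image, in the interior of $W$. By $(**)$, we have $G^j=g^k$ on this cone for some constant $k>0$. Hence $Dg(0)^k$ is the multiplication by $\lambda^j$. The linear map $Dg(0)$ commutes with this multiplication, and $\lambda^j$ is not real. So $Dg(0)$ is the multiplication by a complex number $\mu$ with $\mu^k=\lambda^j$. In particular, $|\mu|<1$ and $(\arg\mu)/\pi$ is irrational.

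Now take $z\in W\setminus\{0\}$ close to $0$. Its forward orbits under $G$ and under $g$ both tend to $0$. They meet $W$ in the same set of points, because $G$ is the first-return map of $g$. Along each of the two orbits the increments of the argument tend to an irrational multiple of $\pi$, so the arguments are equidistributed. Count the points of this set whose modulus is at least $e^{-L}$. As $L\to+\infty$, their number is asymptotic both to
$$\frac{\theta}{2\pi}\cdot\frac{L}{|\ln|\lambda||}\qquad\mbox{and to}\qquad\frac{\theta}{2\pi}\cdot\frac{L}{|\ln|\mu||}.$$
Therefore $|\mu|=|\lambda|=e^{-1}$, which contradicts (\ref{nbhd}).

If $H(x_0)=\infty$, we apply the same argument to $g^{-1}$ and $G^{-1}$, in the coordinate $1/z$. It shows that the eigenvalues of $Dg(x_0)$ have modulus $e$. So, for the sphere, it suffices to add the condition $\|Dg\|<e$ to the definition of $\mathcal N$. This completes the proof of Theorem \ref{thm2}. ~$\Box$

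\end{document}
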